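\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,parskip,hyperref}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\St}{\mathcal{S}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\U}{\mathcal{P}}
\newcommand{\Bell}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{v^{\star}}
\newcommand{\norm}[1]{\lVert #1\rVert_\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\ib}{{\bar\imath}}
\newcommand{\nh}{\mathsf{h}}
\newcommand{\ny}{\mathsf{y}}
\newcommand{\ngate}{\mathsf{u}}
\newcommand{\nf}{\mathsf{f}}
\newcommand{\nw}{\mathsf{w}}
\newcommand{\nz}{\mathsf{z}}
\newcommand{\nm}{\mathsf{m}}

\title{Tight Bounds on Policy Iteration for Robust Markov Chains\\ and Faster Exact Solution of Robust MDPs}
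\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a robust Markov decision process (RMDP), an adversary picks the transition probabilities from given uncertainty sets. A robust Markov chain (RMC) is an RMDP with a single action. We study exact value computation for $(s,a)$-rectangular models with $n$ states, $m$ actions, $L_1$ or $L_\infty$ uncertainty sets, discount factor $\gamma$, and horizon $H=1/(1-\gamma)$. Asadi, Chatterjee, Montaseri, and Shafiee proved that policy iteration solves such RMCs in $O(n^3\log^2 n)$ iterations for constant $\gamma$, and left lower bounds open. We prove three results:
(a)~policy iteration needs only $O(nH\log(2H))$ iterations, for every $\gamma$ and for all uncertainty sets that are base polytopes of submodular functions;
(b)~this bound is optimal, including the logarithm, whenever $H$ is polynomial in $n$; and
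(c)~for constant $\gamma$, a different algorithm solves RMCs with $O(n^3)$ arithmetic operations, and RMDPs with $O(n^3m^2)$ operations, or $O(n^3m\log(2m))$ in expectation.
The instances in (b) also show that Scherrer's bound for Howard's policy iteration on ordinary MDPs is tight.
\end{abstract}

\section{Introduction}

\paragraph{Robust Markov Decision Processes.}
The transition probabilities of a Markov decision process (MDP)~\cite{Put94} are usually estimates. Robust MDPs (RMDPs)~\cite{Iye05,NG05} account for the estimation error by letting an adversary choose each transition distribution from an uncertainty set. We work in the $(s,a)$-rectangular model, where these choices are independent across state-action pairs. The agent minimizes the expected discounted cost and the adversary maximizes it. Common uncertainty sets are $L_1$ and $L_\infty$ balls around the estimate.

\paragraph{Exact value computation.}
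The standard exact method is policy iteration with two nested loops. The outer loop improves the policy of the agent. Fixing this policy leaves a robust Markov chain (RMC), which the inner loop solves by improving the policy of the adversary. An uncertainty set can have exponentially many vertices, so the bounds known for MDPs say little about the inner loop. We ask for its true worst-case length, in terms of the number $n$ of states and the horizon $H=1/(1-\gamma)$.

\paragraph{Previous computational results.}
Ye~\cite{Ye11} proved that Howard's policy iteration for MDPs is strongly polynomial when $\gamma$ is constant. Hansen, Miltersen, and Zwick~\cite{HMZ13} improved his bound and extended it to turn-based games. Scherrer~\cite{Sch16} reduced it to $O(NH\log(2H))$ iterations for MDPs with $N$ state-action pairs.

For RMCs with constant $\gamma$, the first strongly polynomial bound was $O(n^4\log^2n)$ iterations for $L_\infty$ sets~\cite{ACG26}. Our starting point is the work of Asadi, Chatterjee, Montaseri, and Shafiee~\cite{ACMS26}. They bound the inner loop by $O(n^3H\log n\log(nH))$ iterations for $L_1$ and $L_\infty$ sets, and the outer loop by $O(nmH\log(2H))$ iterations, where $m$ is the number of actions. They name lower bounds as an open direction.

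Zhong and Ye~\cite{ZY26a} improved the complexity bounds of~\cite{ACMS26} and also treated interval, weighted $L_1$, and Wasserstein sets. For constant $\gamma$, their operation count for nested policy iteration has the form
\begin{equation}\label{eq:ZY}
O\bigl((nm-n+1)\,[(1+G)(n^3+C_{\rm in})+C_{\rm out}]\bigr),
\end{equation}
where $G$ controls the number of inner iterations and $C_{\rm in},C_{\rm out}$ are the costs of optimizing over the uncertainty sets.

\paragraph{Our contributions.}
First, we bound the inner loop by $O(nH\log(2H))$ iterations (Theorem~\ref{thm:upper}). Second, we construct RMCs on which it takes $\Omega(nH\log(2\min\{n,H\}))$ iterations (Theorem~\ref{thm:lower}). These bounds match for all polynomial horizons. Third, we give an exact algorithm whose cost, for constant $\gamma$ and constant $m$, is of the same order as one Gaussian elimination (Theorem~\ref{thm:alg}).

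\paragraph{Technical contributions.}
The analysis of~\cite{ACMS26} follows about $n^2$ cumulative probabilities through many binary scales. We keep its summation by parts, but charge the iterations to the $n-1$ gaps between consecutive optimal values, which are shared by all states. For the lower bound, the difficulty is to obtain $H\log H$ iterations from each group of $O(1)$ additional states. We achieve this with one reusable mechanism, which the groups address through lines over a finite field. Our algorithm treats states whose values cannot yet be told apart as one block, so that each new piece of information costs one rank-one update.

\paragraph{Related works.}
For the sets considered here, the adversary's best response depends only on the order of the values~\cite{Edm70,GLD00,HPW21,BPH21}. Orders of states also drive the algorithm of~\cite{GH07} for simple stochastic games. When $\gamma$ is part of the input, policy iteration can take exponentially many steps~\cite{Fea10,HDJ12,ZY26b}, although polyhedral $(s,a)$-rectangular RMDPs can be solved in time polynomial in the bit-length by other means~\cite{SP26}.

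Our lower bound borrows three ideas. Hiding a good switch behind a stream of more attractive ones is due to Friedmann and Fearnley~\cite{Fri09,Fea10}. Driving two copies of a circuit by a two-phase clock is due to Fearnley and Savani~\cite{FS15}. Lines over a finite field are a standard set system with small intersections~\cite{NW94}. Our algorithm follows Graur, Sidford, and Tu~\cite{GST26}, who solve ordinary MDPs by alternating exact evaluation, approximate solution, and action elimination, and who use randomization to save rounds. Elimination tests go back to~\cite{Mac67}, and a residual test for accepting an evaluation step appears in~\cite{BHP25}.

\section{Preliminaries}

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$ and $\Delta(X)$ for the distributions on a finite set $X$. For a vector $p$ and a set $A$ of indices, $p(A)=\sum_{s\in A}p(s)$. Vector inequalities are componentwise. Throughout, $\gamma\in(0,1)$ and
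\[
H=\frac1{1-\gamma},\qquad L=\left\lceil\frac{\log(1-\gamma)}{\log\gamma}\right\rceil=\Theta(H\log(2H)).
\]
Since $L\ge1$, we have $\gamma^L\le\min\{\gamma,1-\gamma\}\le1/2$. Together with $\gamma^L\ge1-L/H$, this gives $H\le2L$. Hidden constants are absolute unless we say otherwise.

\paragraph{Robust MDPs and Robust MCs.}
An RMDP has states $\St=[n]$, actions $\Ac=[m]$, a cost vector $c\in\R^n$, and a non-empty compact uncertainty set $\U(s,a)\subseteq\Delta(\St)$ for each pair $(s,a)$. In state $s$ the cost $c(s)$ is paid, the agent picks $a$, the adversary picks $p\in\U(s,a)$, and the next state is drawn from $p$. An RMC is an RMDP with $m=1$, and its sets are written $\U(s)$. An adversary policy $\tau$ of an RMC picks $\tau(s)\in\U(s)$ for each $s$. These rows form a stochastic matrix $P^\tau$, and the value of $\tau$ is $v^\tau=(I-\gamma P^\tau)^{-1}c$.

\paragraph{Values.}
For $w\in\R^n$ put
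\[
Q_w(s,a)=c(s)+\gamma\max_{p\in\U(s,a)}p^\top w,\qquad (\Bell w)(s)=\min_{a\in\Ac}Q_w(s,a).
\]
We use the following standard facts~\cite{Iye05,Put94}.
\begin{itemize}
\item[(F1)] The operator $\Bell$ is a monotone $\gamma$-contraction for $\norm{\cdot}$. Its fixed point $\opt$ is the value vector of the RMDP, and choices that attain the minima and maxima in $\Bell\opt$ are optimal.
\item[(F2)] For every stochastic matrix $P$ and every $w$, we have $\norm{(I-\gamma P)^{-1}c-w}\le H\norm{c+\gamma Pw-w}$.
\item[(F3)] In an RMC, $v^\tau\le\opt$ for every $\tau$. If $\tau'$ attains all maxima in $\Bell v^\tau$, then $\Bell v^\tau\le v^{\tau'}$, and hence $\norm{\opt-v^{\tau'}}\le\gamma\norm{\opt-v^\tau}$.
\end{itemize}

\paragraph{Uncertainty Sets.}
As in~\cite{ACMS26}, an $L_1$ or $L_\infty$ set is given by a successor set $X\subseteq\St$, a nominal distribution $\hat p\in\Delta(X)$, and a radius $\delta\ge0$, all of which may depend on $(s,a)$. It consists of all $p\in\Delta(X)$ within distance $\delta$ of $\hat p$. An \emph{interval set} is a non-empty set $\{p\in\Delta(\St):\underline p\le p\le\overline p\}$ with $\underline p\ge0$. Every $L_\infty$ set is an interval set.

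\begin{definition}\label{def:ordinal}
An uncertainty set $\U$ is \emph{ordinal} if, for every ordering $\pi$ of $\St$, it contains a distribution $p^\pi$ such that $p^\pi(A)=\max_{p\in\U}p(A)$ for every prefix $A$ of $\pi$.
\end{definition}

The prefix sums determine $p^\pi$ uniquely. By Edmonds' greedy theorem~\cite{Edm70}, every base polytope of a submodular function that lies in $\Delta(\St)$ is ordinal. Lemma~\ref{lem:ordinal} checks directly that $L_1$ sets and interval sets are ordinal.

\paragraph{Problem Statement.}
To \emph{solve} an RMDP or an RMC means to compute $\opt$ exactly, together with optimal policies.

\section{Overview of Results}

\subsection{Complexity Definitions}

An \emph{iteration} of policy iteration is one pass through its loop. An \emph{operation} is an addition, subtraction, multiplication, division, or comparison. An algorithm is \emph{strongly polynomial} if it uses $\mathrm{poly}(n,m)$ operations and, on rational inputs, only produces numbers of polynomial bit-length.

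\subsection{Main Results}

Algorithm~\ref{alg:pi} is policy iteration for RMCs with ordinal sets. By Lemma~\ref{lem:order}, its improvement step maximizes $p^\top v^t$ over each $\U(s)$. For $L_1$ and $L_\infty$ sets it is the algorithm \texttt{RMC-PI} of~\cite{ACMS26}, with the same tie-breaking rule.

\begin{algorithm}[h]
\caption{Policy Iteration for RMCs (\texttt{RMC-PI})}\label{alg:pi}
\begin{algorithmic}[1]
\State \textbf{Input:} an RMC with ordinal sets, a discount factor $\gamma$, and an initial policy $\tau^0$
\For{$t=0,1,2,\dots$}
  \State $v^t\gets(I-\gamma P^{\tau^t})^{-1}c$
  \State $\pi\gets$ the states in order of non-increasing $v^t$, with ties broken by index
  \State $\tau^{t+1}(s)\gets$ the distribution $p^\pi$ of $\U(s)$, for all $s\in\St$
  \State \textbf{if} $\tau^{t+1}=\tau^t$ \textbf{then return} $\tau^t$ and $v^t$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:upper}
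On every RMC with $n$ states and ordinal uncertainty sets, and from every initial policy, Algorithm~\ref{alg:pi} returns an optimal policy within $3nL$ iterations. In particular, this holds for $L_1$ and $L_\infty$ sets.
\end{theorem}

\begin{theorem}\label{thm:lower}
There is a constant $c_0>0$ with the following property. Let $n\ge3$ and $\gamma\in(0,1)$ satisfy $\log_2H\le n^{c_0}$. Then there is an RMC with $n$ states, whose uncertainty sets are both $L_1$ and $L_\infty$ sets, on which Algorithm~\ref{alg:pi} started from the nominal distributions performs
\[
\Omega\bigl(nH\log(2\min\{n,H\})\bigr)
\]
iterations. If $\gamma$ is rational, then so are all the data of the RMC.
\end{theorem}

\begin{corollary}\label{cor:tight}
Fix $C\ge1$. Throughout the range $H\le n^C$, the worst-case number of iterations of \texttt{RMC-PI} is $\Theta(nL)$, for $L_1$ sets and for $L_\infty$ sets. The constants depend only on $C$.
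\end{corollary}

\begin{theorem}\label{thm:alg}
RMDPs with $L_1$ or interval uncertainty sets, including $L_\infty$ sets, can be solved with $O(n^3m^2L)$ operations. If the actions are first put in a uniformly random order, the same algorithm uses $O(n^3mL\log(2m))$ operations in expectation. In particular, RMCs can be solved with $O(n^3L)$ operations. For constant $\gamma$, the algorithm is strongly polynomial.
\end{theorem}

\begin{table}[h]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Setting & Bound & Reference\\
\midrule
\multicolumn{3}{@{}l}{\textit{Iterations of} \texttt{RMC-PI}}\\
\quad $L_\infty$ & $O(n^4\log^2n)$ & \cite{ACG26}\\
\quad $L_1$, $L_\infty$ & $O(n^3\log^2n)$ & \cite{ACMS26}\\
\quad $L_1$, $L_\infty$, all ordinal sets & $\boldsymbol{\Theta(n)}$ & Theorems~\ref{thm:upper} and~\ref{thm:lower}\\
\midrule
\multicolumn{3}{@{}l}{\textit{Operations for $L_1$ and $L_\infty$ sets}}\\
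\quad RMDPs, nested policy iteration & bound~\eqref{eq:ZY} & \cite{ZY26a}\\
\quad RMCs & $\boldsymbol{O(n^3)}$ & Theorem~\ref{thm:alg}\\
\quad RMDPs, deterministic & $\boldsymbol{O(n^3m^2)}$ & Theorem~\ref{thm:alg}\\
\quad RMDPs, randomized & $\boldsymbol{O(n^3m\log(2m))}$ & Theorem~\ref{thm:alg}\\
\bottomrule
\end{tabular}
\caption{Bounds for constant $\gamma$. The analysis of~\cite{ZY26a} also bounds the inner iterations, through the parameter $G$. Our comparison with that work uses only the general form~\eqref{eq:ZY}.}
\end{table}

\paragraph{Significance.}
Theorem~\ref{thm:upper} improves Theorem~2 of~\cite{ACMS26} by a factor of $n^2\log^2n$ for constant $\gamma$. By Corollary~\ref{cor:tight}, no analysis of \texttt{RMC-PI} can gain more than a further constant factor at any polynomial horizon.

Since the inner loop can take $\Omega(n)$ iterations, a worst-case bound of the form~\eqref{eq:ZY} is at least of order $n^4$ for RMCs. For dense RMDPs with $m\ge2$, where $C_{\rm out}=\Omega(n^2m)$, it is at least of order $n^4m+n^3m^2$. Theorem~\ref{thm:alg} removes the quartic term, and its randomized version also reduces the second term.

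Finally, every uncertainty set in Theorem~\ref{thm:lower} is a point or a full simplex, and these sets have $O(n)$ vertices in total. The instances are therefore ordinary MDPs with $N=O(n)$ state-action pairs, on which Algorithm~\ref{alg:pi} is Howard's policy iteration. Hence the bound $O(NH\log(2H))$ of~\cite{Sch16} is also tight whenever $H$ is polynomial in $N$.

\section{Overview of Theorem~\ref{thm:upper}: A Linear Bound for RMCs}

The full proof is in Appendix~\ref{app:upper}. Sort the entries of $\opt$, let $g_1,\dots,g_{n-1}$ be the differences between consecutive entries, and let $x_t=\norm{\opt-v^t}$.

\paragraph{Orders and Value Gaps.}
If $g_i>x_t$, then $v^t$ already identifies the set of the $i$ largest states. The next policy then sends the optimal mass into this set, at all states simultaneously. Only smaller gaps contribute to the next error, so $x_{t+1}\le\gamma H\sum_{i:\,g_i\le x_t}g_i$.

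\paragraph{Charging Iterations to Gaps.}
This inequality lets us distribute a unit charge for each iteration over the gaps below the current error. The error decays geometrically, so each gap receives a total charge of at most $L+H$.

\section{Overview of Theorem~\ref{thm:lower}: A Matching Lower Bound}

The full proof is in Appendix~\ref{app:lower}. We negate the values, so that the adversary minimizes. The run consists of $\Theta(n)$ phases, each of which owns only $O(1)$ states.

\paragraph{The Clock.}
Two hubs take turns being active. The active hub leads to a source of the current phase. The source pays a small cost and returns to the hub with discounted probability $1-D$, so the value of the hub is proportional to $1/D$. We call $D$ the leak. If the leak grows by a factor $1+\Theta(1/H)$ every two steps, then one source starts paying exactly when the other stops. Raising the leak from about $1/H$ to about $q/H$ takes $\Theta(H\log q)$ iterations, where $q\approx\min\{\sqrt n,H\}$.

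\paragraph{The Controller.}
The ratio of the inactive hub to the active hub is known in advance, which lets us create ties. Small perturbations of these ties evaluate threshold gates. In this way the run simulates a circuit that knows the time. The circuit selects the source and sets the leak.

\paragraph{Sharing the Leak.}
Most of the leak comes from shared cells, each contributing about $1/H$ once the controller triggers it. If the cheaper source of a later phase saw the whole leak, the run would end early. We therefore connect each source to the cells on its own line in a finite plane. Any other source sees at most one triggered cell. The cells are reset after each phase.

\section{Overview of Theorem~\ref{thm:alg}: Faster Exact Solution of RMDPs}

The full proof is in Appendix~\ref{app:alg}.

\paragraph{Blocks and Rank-One Updates.}
The algorithm keeps an ordered partition of the states that agrees with $\opt$, and a list of actions not yet known to be suboptimal. It evaluates a Markov chain in which all the mass entering a block goes to one representative. This chain need not respect the uncertainty sets, but splitting a block or replacing an action changes it by a matrix of rank one.

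\paragraph{Number of Rounds.}
After each evaluation, $O(L)$ steps of value iteration refine the estimate. The charging argument of Theorem~\ref{thm:upper} then applies to the value gaps together with the optimality gaps of some actions. An action counts only if it is better than all earlier actions of its state. In a random order there are $O(\log(2m))$ such actions per state in expectation.

\section{Conclusion and Limitations}

We have determined the worst-case number of iterations of \texttt{RMC-PI} for $L_1$ and $L_\infty$ sets at all polynomial horizons. Three limitations remain. First, for superpolynomial horizons with $\log_2H\le n^{c_0}$, our bounds differ by a factor of order $\log H/\log n$, and we do not know which is right. Second, the hard instances use the radii $0$ and $2$, so they do not settle the dependence on $H$ when all radii are small. Third, $L_p$ balls with $1<p<\infty$ are not ordinal in general, and our upper bounds do not cover them.

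\appendix

\section{Proof of Theorem~\ref{thm:upper}: A Linear Bound for RMCs}\label{app:upper}

We first bound the loss caused by a wrong ordering, and then count the iterations.

\subsection{Orders and Value Gaps}

The first lemma is known; it appears in~\cite{ACMS26} for $L_1$ and $L_\infty$ sets.

\begin{lemma}\label{lem:ordinal}
Interval sets and $L_1$ sets are ordinal. Given $\pi$, the distribution $p^\pi$ can be computed with $O(n)$ operations.
\end{lemma}

\begin{proof}
For an interval set, start from $\underline p$ and hand out the remaining mass in the order $\pi$, filling each coordinate up to $\overline p$. Every prefix $A$ receives $\min\{\overline p(A),\,1-\underline p(\St\setminus A)\}$, and no member of the set gives it more.

For an $L_1$ set, let $s$ be the first successor in $\pi$. Start from $\hat p$ and move the mass $\min\{\delta/2,1-\hat p(s)\}$ to $s$, emptying the other states in reverse order. A prefix without $s$ contains no successor, so it has mass $0$ under every member of the set. A prefix $A$ containing $s$ receives $\min\{1,\hat p(A)+\delta/2\}$, which is again the maximum.
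\end{proof}

For $v\in\R^n$, fix an ordering $s_1,\dots,s_n$ with $v(s_1)\ge\dots\ge v(s_n)$. For $i\in[n-1]$, let $A_i=\{s_1,\dots,s_i\}$ and $g_i=v(s_i)-v(s_{i+1})$. We call the $g_i$ the \emph{gaps} of $v$.

\begin{lemma}\label{lem:order}
For every ordinal set $\U$ and every ordering $\pi$,
\[
0\le\max_{p\in\U}p^\top v-(p^\pi)^\top v\le\sum_{i:\ A_i\text{ is not a prefix of }\pi}g_i .
\]
In particular, $p^\pi$ is a maximizer whenever $\pi$ lists the states by non-increasing $v$.
\end{lemma}

\begin{proof}
Summation by parts gives $p^\top v=v(s_n)+\sum_ig_i\,p(A_i)$ for every distribution $p$. For $p\in\U$, the difference $p(A_i)-p^\pi(A_i)$ is at most $0$ if $A_i$ is a prefix of $\pi$, and at most $1$ otherwise. If $\pi$ sorts $v$, then every $A_i$ with $g_i>0$ is a prefix of $\pi$.
\end{proof}

\subsection{Charging Iterations to Gaps}

\begin{lemma}\label{lem:count}
Let $g_1,\dots,g_N\ge0$ and $\Psi(x)=\sum_{i:\,g_i\le x}g_i$. Suppose that $x_0,\dots,x_T>0$ satisfy
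\[
x_{t+1}\le\gamma x_t\quad\text{and}\quad x_{t+1}\le\gamma H\,\Psi(x_t)\qquad\text{for all }t<T .
\]
Then $T\le N(L+H)\le3NL$.
\end{lemma}

\begin{proof}
For $t<T$, let $\chi(t,i)=\min\{1,\gamma Hg_i/x_{t+1}\}$ if $g_i\le x_t$, and $\chi(t,i)=0$ otherwise. The second hypothesis gives $\sum_i\chi(t,i)\ge1$ for each $t<T$.

Fix $i$, and let $t'$ be the last index below $T$ with $g_i\le x_{t'}$. If there is none, then all $\chi(t,i)$ vanish. For $t=t'-d$ with $d\ge1$, we have $g_i\le x_{t'}\le\gamma^{d-1}x_{t+1}$, and so $\chi(t,i)\le\min\{1,H\gamma^d\}$. This bound also holds for $d=0$. Since $H\gamma^L\le1$,
\[
\sum_{t<T}\chi(t,i)\le L+\sum_{d\ge L}H\gamma^d\le L+H .
\]
Summing over $i$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take the sets $A_i$ and the gaps $g_i$ of $\opt$, and let $x_t=\norm{\opt-v^t}$. By (F3), we have $x_{t+1}\le\gamma x_t$ and $\opt-x_t\mathbf 1\le v^t\le\opt$. Suppose that $g_i>x_t$. Then, for all $s\in A_i$ and $s'\notin A_i$,
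\[
v^t(s)\ge\opt(s_i)-x_t>\opt(s_{i+1})\ge v^t(s').
\]
Hence $A_i$ is a prefix of the ordering that defines $\tau^{t+1}$. Lemma~\ref{lem:order} and $\Bell\opt=\opt$ now give
\[
\norm{c+\gamma P^{\tau^{t+1}}\opt-\opt}\le\gamma\Psi(x_t).
\]
By (F2), $x_{t+1}\le\gamma H\Psi(x_t)$. By Lemma~\ref{lem:count}, $x_t>0$ is possible only for $t\le T:=3(n-1)L$. If the algorithm has not stopped earlier, then $v^{T+1}=v^{T+2}=\opt$, and so $\tau^{T+3}=\tau^{T+2}$. It therefore stops within $T+3\le3nL$ iterations. When it stops we have $\Bell v^t=v^t$, so the returned policy is optimal.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}: A Matching Lower Bound}\label{app:lower}

We describe the instance in a compact form that we call an option system. We then fix a schedule, build a controller for it, and verify that policy iteration follows the schedule.

\subsection{Option Systems}

An \emph{option system} has finitely many \emph{nodes}, which we treat as real variables. Each node has a finite non-empty list of \emph{options}. An option is an affine form in the nodes with non-negative coefficients. Its \emph{weight}, the sum of the coefficients of the nodes, must be at most $\gamma^2$. A policy selects one option at each node. Its \emph{values} are the unique solution of the equations that set each node equal to its selected option. An \emph{improvement step} evaluates all options at these values and selects a smallest one at each node.

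\begin{lemma}\label{lem:realize}
Consider an option system with $N$ nodes and options in total, and a policy of it. There is an RMC with $N+1$ states and radii in $\{0,2\}$ on which Algorithm~\ref{alg:pi}, started from the nominal distributions, performs successive improvement steps from that policy. This holds for $L_1$ and for $L_\infty$.
\end{lemma}

\begin{proof}
Create a state for each node, a state for each option, and an absorbing sink of cost $0$. A node has cost $0$ and radius $2$, and its successors are its options. Its uncertainty set is thus the full simplex on its options. Its nominal distribution is the point mass on the initially selected option. An option $\lambda+\sum_z\omega_zz$ has cost $-\lambda/\gamma$ and radius $0$. It moves to node $z$ with probability $\omega_z/\gamma^2$, and otherwise to the sink.

Under any policy of the system, the RMC value of a node is $-1$ times its value in the system, and the RMC value of an option is $-1/\gamma$ times its value in the system. For a full simplex, $p^\pi$ is the point mass on the first successor in $\pi$. Hence Algorithm~\ref{alg:pi} selects a smallest option at every node.
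\end{proof}

\subsection{The Schedule and the Controller}

\paragraph{Parameters.}
Put
\[
\beta=\gamma^4,\qquad\alpha=1-\beta,\qquad\kappa=1-10\alpha,\qquad\rho=1/5 .
\]
Until the last subsection, assume that $\alpha\le10^{-3}$, and let $Q\ge8$ be a power of two. Note that
\begin{equation}\label{eq:numbers}
\rho<\beta^2\kappa^2<\kappa<\tfrac{1+\kappa}2<\beta^2 .
\end{equation}
Let $q$ be the largest power of two with $q\le\min\{Q,1/(10\alpha)\}$, so that $q\ge8$. Let $2^B$ be the largest power of two with $2^B\le1/(200\alpha)$. Set
\[
J=Q^2,\qquad K=2^B(\log_2q-2),\qquad T=2JK .
\]
Write each time $0\le t<T$ as $t=2(jK+k)+i$ with $0\le j<J$, $0\le k<K$, and $i\in\{0,1\}$. We call $j=j(t)$ the \emph{phase}, $k=k(t)$ the \emph{round}, and $i$ the \emph{parity} of $t$. Phase $j$ starts at time $t_j=2jK$, and $t_J=T$. We write $\ib=1-i$.

\paragraph{Leaks.}
For a round $k=\mu2^B+\nu$ with $0\le\nu<2^B$, let $D_k=4\alpha\,2^\mu(1+\nu2^{-B})$. Then $4\alpha\le D_k<q\alpha$, and for $k\le K-2$,
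\[
D_{k+1}/D_k\ge1+2^{-B-1}\ge1+100\alpha\ge\kappa^{-6}.
\]
Since $D_k/\alpha$ is a multiple of $2^{-B}$, we can write
\begin{equation}\label{eq:D}
D_k=\alpha\Bigl(4+d_k+\sum_{r=1}^B2^{-r}a_{k,r}\Bigr)
\end{equation}
with digits $a_{k,r}\in\{0,1\}$ and integers $0=d_0\le d_1\le\dots\le d_{K-1}<q$.

\paragraph{Levels.}
Define costs by $\lambda_{0,0}=1$, $\lambda_{1,j}=\kappa^3\lambda_{0,j}$, and $\lambda_{0,j+1}=\rho\lambda_{1,j}D_0/D_{K-1}$. The \emph{level} at time $t=2(jK+k)+i$ is $E_t=\lambda_{i,j}/D_k$, and $E_T=\lambda_{0,J}/D_0$. For all $t<T$ and $j<J$, these definitions give
\begin{equation}\label{eq:E}
E_{t+1}\le\kappa^3E_t\qquad\text{and}\qquad E_{t_{j+1}}=\rho\,E_{t_{j+1}-1}.
\end{equation}

\paragraph{Cells and Lines.}
Fix distinct elements $\xi_1,\dots,\xi_q$ of the field $\mathbb F_Q$. Let $\phi_0,\dots,\phi_{J-1}$ be the polynomials of degree at most one over $\mathbb F_Q$. A \emph{cell} is a tuple $(b,i,x,\zeta)\in\{0,1\}^2\times[q]\times\mathbb F_Q$, with \emph{bank} $b$, \emph{parity} $i$, and \emph{position} $x$. The \emph{lines} are the sets
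\[
\ell_{i,j}=\{(j\bmod2,\ i,\ x,\ \phi_j(\xi_x)):x\in[q]\}.
\]
There are at most $4Q^2$ cells, and two different lines share at most one cell.

\paragraph{Threshold Networks.}
A \emph{threshold network} is a finite set of \emph{gates} $u$ carrying bits $x_u^t$. The bits $x_u^0$ are given, and
\[
x_u^{t+1}=1\iff\sum_{u'}\theta_{uu'}x_{u'}^t>\theta_u,\qquad\text{where }\theta_{uu'}\in\mathbb Z\text{ and }\theta_u\in\mathbb Z+\tfrac12 .
\]
A single gate can compute a conjunction or a disjunction of any number of literals. It can also test whether a number given in binary is equal to, less than, or greater than a constant.

\begin{lemma}\label{lem:controller}
There is a threshold network with $O(Q^2)+(\log T)^{O(1)}$ gates that contains the following gates, whose bits are prescribed for $0\le t\le T-2$.
\begin{itemize}
\item The \emph{selector} of phase $j$ has bit $1$ iff $j(t+1)=j$.
\item The \emph{digit gate} $r\in[B]$ has bit $a_{k(t+1),r}$.
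\item The \emph{trigger} of phase $j$ has bit $1$ iff $t=t_{j+1}-2$.
\item The \emph{trigger} of a cell with position $x$ has bit $1$ iff the cell lies on $\ell_{t\bmod2,\,j(t)}$, $k(t)\le K-2$, and $d_{k(t)}<x\le d_{k(t)+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M=\lceil\log_2T\rceil$. We first compute the prescribed bits from the $M$ binary digits of $t$ by a layered circuit, in which each gate reads only the previous layer. The numbers $t\bmod2$, $j(t)$, $j(t+1)$, $k(t)$, $d_{k(t)}$, $d_{k(t)+1}$ (when defined), and $a_{k(t+1),r}$ are computable in time $M^{O(1)}$. Hence a Boolean circuit of size $M^{O(1)}$ outputs them in binary. Inserting identity gates makes it layered and keeps its size $M^{O(1)}$.

We add three layers. The first tests $j(t)=j$ and $j(t+1)=j$ for each $j$, and makes the $O(q)$ required comparisons of $k(t)$, $d_{k(t)}$, and $d_{k(t)+1}$ with constants. The second has, for each cell, the disjunction of the tests $j(t)=j$ over the phases $j$ that have a line through the cell. The third forms the required conjunctions. Identity gates carry earlier bits forward. These layers have $O(Q^2)+M^{O(1)}$ gates.

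We feed the circuit from a counter $z$ modulo $2^M$. The counter has gates $X_0,\dots,X_{M-1}$ for the binary digits of $z$, and gates $C_0,\dots,C_M$, where $C_r=1$ iff $z\equiv-1\pmod{2^r}$. The next bit of $X_r$ is $X_r+C_r-2C_{r+1}$. The next bit of $C_r$ is $1$ iff $z\equiv-2\pmod{2^r}$, which is a conjunction of literals. Both are threshold functions. Let the counter show $t+\Lambda$ at every integer time $t$, where $\Lambda$ is the depth of the circuit. This determines all bits at all times, and the last layer at time $t$ shows the outputs for input $t$. We take the bits at time $0$ as the initial ones.
\end{proof}

\subsection{The Construction}

Let $\eps>0$ be a small rational number, to be fixed in Lemma~\ref{lem:step}. The option system has the following nodes, where $i,b\in\{0,1\}$, $0\le j<J$, and $r\in[B]$. Every gate $u$ of the network has two \emph{copies} $\ngate_0$ and $\ngate_1$.

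\begin{itemize}
\item The \emph{hub} $\nh_i$ has the options $\beta\ny_{i,j}$ for all $j$.

\item The \emph{source} $\ny_{i,j}$ has the \emph{work} option $\beta^{-1}W_{i,j}$, with $W_{i,j}$ given in~\eqref{eq:W}. It also has the \emph{idle} option $\beta^{-1}(\kappa\nh_\ib+\eps^3\ngate_\ib)$, where $u$ is the selector of phase $j$.

\item The \emph{gate copy} $\ngate_i$ has option $0$, equal to $\beta\nh_i+\eps^2\psi^+_{u,i}$, and option $1$, equal to $\beta\kappa\nh_\ib+\eps^2\psi^-_{u,i}$. Here $\psi^\pm_{u,i}$ are linear forms with non-negative coefficients, obtained by splitting the coefficients of
\[
\psi_{u,i}=\sum_{u'}\theta_{uu'}\,\frac{\beta\nh_\ib-\ngate'_\ib}{\beta(1-\kappa^2)}-\theta_u\nh_\ib
\]
by sign, so that $\psi_{u,i}=\psi^+_{u,i}-\psi^-_{u,i}$.

\item The \emph{tuner} $\nf_{i,r}$ has the \emph{hub} option $(\beta-\eps)\nh_i$ and the \emph{gate} option $\kappa\ngate_\ib$, where $u$ is digit gate $r$.

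\item Every \emph{cell} $\nw$ is a node. If it has bank $b$, parity $i$, and trigger $u$, its options are
\[
\text{gate: }\beta\ngate_i,\qquad\text{hub: }\beta^2\nh_\ib,\qquad\text{loop: }\beta\nw+\alpha\rho\,\frac{\nh_0+\nh_1}{1+\kappa},\qquad\text{reset: }\beta\nm_b .
\]
Its \emph{reader} $\widehat\nw$ has the \emph{cell} option $\beta\nw$ and the \emph{hub} option $\beta^4\nh_i$.

\item The \emph{terminator} $\nz_j$ has parity $0$. With $u$ the trigger of phase $j$, its options are
\[
\text{gate: }\beta\ngate_0,\qquad\text{hub: }\beta^2\nh_1,\qquad\text{loop: }\beta\nz_j+\alpha E_{t_{j+1}} .
\]

\item The \emph{collector} $\nm_b$ has the \emph{default} option $\beta(\nh_0+\nh_1)/2$ and the options $\beta\nz_j$ for all $j\equiv b\pmod2$.
\end{itemize}

The work options are defined by
\begin{equation}\label{eq:W}
W_{i,j}=\lambda_{i,j}+(1-4\alpha)\nh_i-\alpha\sum_{r=1}^B2^{-r}\,\frac{\beta\nh_i-\nf_{i,r}}{\beta(1-\kappa^2)}-\alpha\sum_{\nw\in\ell_{i,j}}\frac{\beta^4\nh_i-\widehat\nw}{\beta^4-\beta\rho}.
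\end{equation}
We call the fractions in~\eqref{eq:W} the \emph{deficits} of the tuners and readers.

\begin{lemma}\label{lem:valid}
For all sufficiently small $\eps\ge0$, this is an option system. It has $O(Q^2)+(\log T)^{O(1)}$ nodes and options.
\end{lemma}

\begin{proof}
The hubs and collectors have $O(J)$ options in total, and every other node has at most four. This gives the count.

In $W_{i,j}$, the coefficients of the tuners sum to at most $\alpha/(\beta(1-\kappa^2))\le1/18$. Those of the readers sum to $q\alpha/(\beta^4-\beta\rho)\le1/7$. So the coefficient of $\nh_i$ is positive, and the weight of $W_{i,j}$ is at most $1-4\alpha+\alpha/18+4\alpha/7\le\beta^2$. Hence, for $\eps=0$, all options have weight at most $\beta$, except for the loops of cells, which have weight at most $\beta+\alpha/4$. Since $\gamma^2-\beta=\alpha\gamma^2/(1+\gamma^2)>\alpha/4$, all weights stay below $\gamma^2$ for small $\eps$.
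\end{proof}

\subsection{The Run of Policy Iteration}

A cell or terminator is \emph{triggered} at time $t$ if its trigger has bit $1$. This happens only when $t$ has the parity of the node. A cell is triggered at most once per phase, only in phases $j$ that are congruent to its bank modulo $2$, and never after time $t_{j+1}-3$ in such a phase. A cell or terminator \emph{rests} at time $t$ if it uses its gate option when $t$ has its parity, and its hub option otherwise.

\begin{definition}\label{def:regular}
Let $t<T$ have parity $i$. A policy is \emph{$t$-regular} if the following hold.
\begin{itemize}
\item[(R1)] The hub $\nh_i$ uses the source $\ny_{i,j(t)}$, and this source works. All sources $\ny_{\ib,j}$ idle.
\item[(R2)] For each gate $u$, the copy $\ngate_i$ uses option $x_u^t$, and the copy $\ngate_\ib$ uses option $1$.
\item[(R3)] The tuner $\nf_{i,r}$ uses its gate option iff $a_{k(t),r}=1$. Every tuner $\nf_{\ib,r}$ uses its gate option.
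\item[(R4)] If $t\in\{t_{j+1}-1,t_{j+1}\}$ for a phase $j$, then $\nz_j$ uses its loop and $\nm_{j\bmod2}$ uses $\nz_j$. All other terminators rest, and all other collectors use their default.
\item[(R5)] A cell that is triggered at a time $t'$ of phase $j$ uses its loop if $t'<t<t_{j+1}$, and its reader uses the cell option if $t'<t\le t_{j+1}$. If $t=t_{j+1}$ for a phase $j$, then all cells of bank $j\bmod2$ use their reset option. All other cells rest, and all other readers use their hub option.
\end{itemize}
\end{definition}

The choices of $\nh_\ib$ and of the sources $\ny_{i,j}$ with $j\ne j(t)$ are free. We record a consequence of (R5). Let $t=2(jK+k)+i$. The cells of $\ell_{i,j}$ that are triggered in phase $j$ before time $t$ are those with position at most $d_k$, and all of them are triggered by time $t-2$. Also, the previous phase used the other bank. This gives the following property.
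\begin{itemize}
\item[($\ast$)] At time $t$, and also at time $t-1$ if $t\ge1$, condition (R5) puts exactly $d_k$ cells of $\ell_{i,j}$ on their loops. The readers of these cells use their cell options, and the other readers of $\ell_{i,j}$ use their hub options.
\end{itemize}

\begin{lemma}[Values]\label{lem:values}
Let $t\le T-2$ have parity $i$, and let $\eps=0$. The values of a $t$-regular policy, divided by $E_t$, are as follows.
\begin{itemize}
\item[(a)] $\nh_i=1$ and $\nh_\ib=\kappa$.
\item[(b)] $\ngate_i=\beta$ if $x_u^t=0$, and $\ngate_i=\beta\kappa^2$ if $x_u^t=1$. In both cases $\ngate_\ib=\beta\kappa$.
\item[(c)] The deficit of $\nf_{i,r}$ is $a_{k(t),r}$, and the deficit of $\nf_{\ib,r}$ is $\kappa\,a_{k(t+1),r}$.
\item[(d)] A resting node has value $\beta^2\kappa^2$ if it is triggered, and $\beta^2$ otherwise.
\item[(e)] The pair $(\nz_j,\nm_{j\bmod2})$ equals $(\rho,\beta\rho)$ if $t=t_{j+1}-1$, and $(1,\beta)$ if $t=t_{j+1}$. A collector on its default has value $\beta(1+\kappa)/2$.
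\item[(f)] A cell has value $\rho$ on its loop, and $\beta^2$ on its reset option.
\item[(g)] The reader of a cell on its loop has deficit $1$ if the cell has parity $i$, and at least $\kappa^2$ otherwise. A reader on its hub option has deficit $0$. Every other reader has negative deficit.
\end{itemize}
\end{lemma}

\begin{proof}
The policy equations have a unique solution. It therefore suffices to assume (a), solve the equations of the other nodes, and then check the equations of the two hubs.

Item (b) follows from (a) and (R2). By (R3), we then have $\nf_{i,r}=\beta\kappa^{2a_{k(t),r}}$ and $\nf_{\ib,r}=\kappa\beta\kappa^{2a_{k(t+1),r}}$, which gives (c). Item (d) follows from (a) and (b). A terminator $\nz_j$ on its loop has value $E_{t_{j+1}}/E_t$, so~\eqref{eq:E} gives (e). A cell on its loop satisfies $\nw=\beta\nw+\alpha\rho$, and a cell resets only when its collector has value $\beta$. This gives (f). A reader on its cell option has value $\beta\rho$ or $\beta^3$, according as the cell loops or resets. Item (g) follows, since the inequality $\beta^4\kappa-\beta\rho\ge\kappa^2(\beta^4-\beta\rho)$ is equivalent to $\beta^3\kappa\ge\rho(1+\kappa)$, which holds.

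All sources $\ny_{\ib,j}$ idle, so the equation of $\nh_\ib$ reads $\nh_\ib=\kappa\nh_i$, whichever source it uses. The equation of $\nh_i$ reads $\nh_i=W_{i,j(t)}$. By (c), (g), ($\ast$), and~\eqref{eq:D}, its right-hand side divided by $E_t$ is $\lambda_{i,j(t)}/E_t+1-D_{k(t)}=1$.
\end{proof}

\begin{lemma}[Improvement Step]\label{lem:step}
For all sufficiently small $\eps>0$ and all $t\le T-2$, every improvement step from a $t$-regular policy yields a $(t+1)$-regular policy.
\end{lemma}

\begin{proof}
There are finitely many times and policies, so it suffices to treat one $t$-regular policy. Let $i$ be the parity of $t$. The values of the policy are continuous in $\eps$ at $0$. Hence every comparison that is strict for the values of Lemma~\ref{lem:values} keeps its outcome for small $\eps$. Numbers below refer to those normalized values. Three comparisons are ties at $\eps=0$. We decide them with the exact values for $\eps>0$, which by (R1) satisfy
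\begin{equation}\label{eq:clock}
\nh_\ib=\kappa\nh_i+O(\eps^3).
\end{equation}

\emph{Condition (R1).} The options of $\nh_\ib$ have the exact values $\kappa\nh_i+\eps^3\ngate_i$, where $u$ ranges over the selectors. By (b), the unique smallest one belongs to phase $j(t+1)$.

The source $\ny_{\ib,j(t+1)}$ compares $W_{\ib,j(t+1)}$ with $\kappa$. Apply (c), (g), and property ($\ast$) for the time $t+1$. With $k=k(t+1)$, we obtain from~\eqref{eq:D} and~\eqref{eq:E} that the normalized value of $W_{\ib,j(t+1)}$ is at most
\[
\frac{\lambda_{\ib,j(t+1)}}{E_t}+\kappa-\kappa^2D_k=\kappa+D_k\Bigl(\frac{E_{t+1}}{E_t}-\kappa^2\Bigr)<\kappa .
\]
So this source chooses to work.

Each source $\ny_{i,j}$ compares $W_{i,j}$ with $\kappa^2$. For $j=j(t)$ we have $W_{i,j}=1$. All looping cells of parity $i$ lie on $\ell_{i,j(t)}$, so any other line $\ell_{i,j}$ contains at most one of them. For $j\ne j(t)$, items (c) and (g) thus give $W_{i,j}\ge1-4\alpha-\alpha-\alpha>\kappa^2$. Hence all sources $\ny_{i,j}$ choose to idle.

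\emph{Condition (R2).} The options $0$ and $1$ of $\ngate_i$ have values $\beta$ and $\beta\kappa^2$, so this copy chooses option $1$. For $\ngate_\ib$, by~\eqref{eq:clock}, option $0$ minus option $1$ equals $\eps^2\psi_{u,\ib}+O(\eps^3)$. By (a) and (b), as $\eps\to0$, the form $\psi_{u,\ib}$ tends to $E_t\bigl(\sum_{u'}\theta_{uu'}x_{u'}^t-\theta_u\bigr)\ne0$. So $\ngate_\ib$ chooses option $x_u^{t+1}$.

\emph{Condition (R3).} The tuner $\nf_{i,r}$ chooses its gate option, since $\beta\kappa^2<\beta$. Consider $\nf_{\ib,r}$, and let $u$ be digit gate $r$. If $a_{k(t+1),r}=1$, the gate option wins, since $\beta\kappa^3<\beta\kappa$. If $a_{k(t+1),r}=0$, then $\ngate_i$ uses option $0$, so the gate option has the exact value $\kappa\beta\nh_i+O(\eps^2)$. By~\eqref{eq:clock}, the hub option has the exact value $\kappa(\beta-\eps)\nh_i+O(\eps^3)$, which is smaller.

For the last two conditions, consider the gate option and the hub option of a cell or terminator. If the node is not triggered, their values are $\beta^2$ and $\beta^2\kappa$ in some order, and the smaller one is the resting option for time $t+1$. If it is triggered, their values are $\beta^2\kappa^2$ and $\beta^2\kappa$.

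\emph{Condition (R4).} The loop of $\nz_j$ has value $\beta\nz_j+\alpha E_{t_{j+1}}/E_t$. At time $t_{j+1}-2$ we have $\nz_j=\beta^2\kappa^2$ and $E_{t_{j+1}}/E_t<\rho$. The loop is then below $\beta^2\kappa^2$, and it wins. At time $t_{j+1}-1$ the loop has value $\rho$ and wins again. At all other times, $\nz_j\ge\beta^2$ and the node is not triggered. The loop then exceeds $\beta^3>\beta^2\kappa$, so $\nz_j$ rests at time $t+1$.

By~\eqref{eq:numbers}, the default of a collector lies strictly between $\beta^3\kappa^2$ and $\beta^3$. So $\nm_{j\bmod2}$ chooses $\nz_j$ exactly at the times $t_{j+1}-2$ and $t_{j+1}-1$, and otherwise a collector chooses its default.

\emph{Condition (R5).} Let $\nw$ be a cell of bank $b$. Its loop has value $\beta\nw+\alpha\rho\ge\rho$. If $t=t_{j+1}-1$ with $j\equiv b\pmod2$, its reset option has value $\beta^2\rho$ and wins. At all other times the reset option exceeds $\beta^2\kappa$ and loses, and there are three cases.
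\begin{itemize}
\item If the cell is triggered, then $\nw=\beta^2\kappa^2$. The loop is below this number, so it wins.
\item If the cell is on its loop, then the loop has value $\rho$ and wins.
\item Otherwise $\nw=\beta^2$. The loop exceeds $\beta^3>\beta^2\kappa$, so the cell rests at time $t+1$.
\end{itemize}
Finally, the hub option of the reader has value $\beta^4$ or $\beta^4\kappa$. Both lie strictly between $\beta^3\kappa^2$ and $\beta^3$. So the reader chooses its cell option exactly when the cell is triggered or on its loop at time $t$. These are the choices that (R5) prescribes for time $t+1$.
\end{proof}

\subsection{Main Proof of Theorem~\ref{thm:lower}}

For bounded horizons we use a variant of the Long Chain benchmark of~\cite{ACMS26}.

\begin{lemma}\label{lem:chain}
For all $n\ge3$ and $\gamma\in(0,1)$, there is an RMC with $n$ states and radii in $\{0,2\}$ on which Algorithm~\ref{alg:pi}, started from the nominal distributions, performs $n-1$ iterations.
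\end{lemma}

\begin{proof}
The states are $\bot,0,1,\dots,n-2$. The states $\bot$ and $0$ are absorbing, with costs $0$ and $\gamma^{-n}$. A state $k\ge1$ has cost $-1$, successors $k-1$ and $\bot$, radius $2$, and nominal distribution concentrated on $\bot$. Suppose that the states $1,\dots,t$ move from $k$ to $k-1$ and the later ones move to $\bot$. Then each state $k\le t$ has value at least $H(\gamma^{k-n}-1)>0$, and each state $k>t$ has value $-1$. So only state $t+1$ switches. The policy thus changes $n-2$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that $\alpha\le10^{-3}$ and $Q\ge8$. Fix $\eps$ as in Lemmas~\ref{lem:valid} and~\ref{lem:step}, and apply Lemma~\ref{lem:realize} to a $0$-regular policy. By induction, $\tau^t$ is $t$-regular for all $t<T$. By (R1), consecutive policies in this sequence differ. So Algorithm~\ref{alg:pi} performs at least $T$ iterations. Since $1/H\le\alpha\le4/H$, we have $2^B=\Theta(H)$ and $q=\Theta(\min\{Q,H\})$. As $q\ge8$,
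\[
T=2Q^2\,2^B(\log_2q-2)=\Theta\bigl(Q^2H\log\min\{Q,H\}\bigr).
\]
The RMC has at most $C_1Q^2+(\log_2(QH))^{C_2}$ states, for absolute constants $C_1,C_2\ge1$.

Put $c_0=1/(2C_2)$, and let $Q$ be the largest power of two with $C_1Q^2\le n/2$. There is an absolute constant $n_0$ such that $n\ge n_0$ and $\log_2H\le n^{c_0}$ imply $Q\ge8$ and $(\log_2(QH))^{C_2}\le n/2$. We add isolated absorbing states to reach exactly $n$ states. Since $Q^2=\Theta(n)$, the theorem follows when $n\ge n_0$ and $\alpha\le10^{-3}$.

If $n<n_0$ or $\alpha>10^{-3}$, then $H$ is bounded by an absolute constant, and Lemma~\ref{lem:chain} gives the claim. In both constructions, all data are rational when $\gamma$ is.
\end{proof}

\section{Proof of Theorem~\ref{thm:alg}: Faster Exact Solution of RMDPs}\label{app:alg}

We describe the algorithm, bound the cost of its linear algebra, and then bound the number of rounds.

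\subsection{Blocks and Rank-One Updates}

For $w\in\R^n$, let $\eta(w)=H\norm{\Bell w-w}$. By (F1),
\begin{equation}\label{eq:eta}
\norm{w-\opt}\le\eta(w)\le2H\norm{w-\opt},\qquad\eta(\Bell w)\le\gamma\,\eta(w).
\end{equation}

The algorithm maintains an ordered partition of $\St$ into \emph{blocks}, and a set of \emph{live} actions at each state. The \emph{representative} of a block is its state of smallest index, and $\sigma(s)$ is the first live action at $s$. These data define a stochastic matrix $P$ as follows. Take any ordering $\pi$ that lists the blocks in order, and let $p^\pi$ be the corresponding distribution of $\U(s,\sigma(s))$. Row $s$ of $P$ puts the mass $p^\pi(X)$ on the representative of each block $X$. By Definition~\ref{def:ordinal}, this mass depends only on $X$ and on the union of the earlier blocks. So $P$ does not depend on the choice of $\pi$.

\begin{algorithm}[h]
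\caption{Block Refinement for RMDPs}\label{alg:block}
\begin{algorithmic}[1]
\State $w\gets0$; start with the single block $\St$ and with all actions live
\Loop
  \State $u\gets(I-\gamma P)^{-1}c$
  \State \textbf{if} $\eta(u)<\eta(w)$ \textbf{then} $w\gets u$
  \State $w\gets\Bell^{8L}w$
  \State \textbf{if} $\eta(w)=0$ \textbf{then return} $w$ and policies that attain $\Bell w$
  \State remove each live action $a$ of each state $s$ with $Q_w(s,a)-(\Bell w)(s)>3\eta(w)$
  \State sort each block by non-increasing $w$, and cut it wherever consecutive values differ by more than $3\eta(w)$
\EndLoop
\end{algorithmic}
\end{algorithm}

A \emph{round} is one pass through the loop of Algorithm~\ref{alg:block}. The operator $\Bell$ always uses all actions. Let $f(s,a)=Q_{\opt}(s,a)-\opt(s)\ge0$.

\begin{lemma}\label{lem:invariant}
At the end of each round that does not return, the following hold with $\eta=\eta(w)$.
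\begin{itemize}
\item[(i)] Every action with $f(s,a)\le\eta$ is live, and every live action has $f(s,a)\le5\eta$. In particular, $\sigma$ is well defined.
\item[(ii)] States in earlier blocks have strictly larger optimal values than states in later blocks.
\item[(iii)] Within a block, consecutive entries of the sorted optimal values differ by at most $5\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
By~\eqref{eq:eta}, the number $Q_w(s,a)-(\Bell w)(s)$ is within $2\eta$ of $f(s,a)$. So an action removed in this round has $f(s,a)>\eta$, and a surviving one has $f(s,a)\le5\eta$. Since $\eta(w)$ never increases, (i) follows.

Likewise, $w(s)-w(s')$ is within $2\eta$ of $\opt(s)-\opt(s')$. So every cut preserves (ii). Within a block, consecutive sorted entries of $w$ differ by at most $3\eta$. The $k$-th largest entries of $w$ and of $\opt$ on the block differ by at most $\eta$, for every $k$. This gives (iii).
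\end{proof}

\begin{lemma}\label{lem:rankone}
The matrix $(I-\gamma P)^{-1}$ can be maintained with $O(n^3m)$ operations over the whole run.
\end{lemma}

\begin{proof}
The first inverse costs $O(n^3)$. There are at most $n(m-1)$ changes of an action $\sigma(s)$ and at most $n-1$ cuts, and we process them one at a time. A change of action replaces one row of $P$. After a cut, the old representative $r$ represents one part, and a new state $r'$ represents the other. So $P$ changes by $z(e_{r'}-e_r)^\top$, where $e_r,e_{r'}$ are unit vectors and $z(s)$ is the mass that row $s$ now gives to the part of $r'$. By Lemma~\ref{lem:ordinal}, computing $z$ costs $O(n^2)$. Every intermediate $P$ is stochastic, so $I-\gamma P$ stays invertible. The Sherman--Morrison formula thus handles each change with $O(n^2)$ operations.
\end{proof}

\subsection{Number of Rounds}

Call a pair $(s,a)$ a \emph{record} if $f(s,a)<f(s,a')$ for all actions $a'$ that precede $a$. Let $R$ be the number of records, so that $n\le R\le nm$.

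\begin{lemma}\label{lem:rounds}
Algorithm~\ref{alg:block} returns $\opt$ within $3(n-1+R)+2$ rounds.
\end{lemma}

\begin{proof}
List the $n-1$ gaps of $\opt$ and the $R$ numbers $f(s,a)$ of the records. Let $\Psi(x)$ be the sum of the listed numbers that are at most $x$. Consider the end of a round that does not return, and put $\eta=\eta(w)$ and $x=5\eta$. We claim that
\begin{equation}\label{eq:resid}
\norm{c+\gamma P\opt-\opt}\le5\Psi(x).
\end{equation}

Fix a state $s$. By (ii), we may define $P$ through an ordering $\pi$ that sorts $\opt$. By Lemma~\ref{lem:order}, the distribution $p^\pi$ attains the maximum in $Q_{\opt}(s,\sigma(s))$. Row $s$ of $P$ arises from $p^\pi$ by moving mass within blocks. By (ii) and (iii), the range of $\opt$ on a block is a sum of distinct listed gaps, each at most $x$. So $(c+\gamma P\opt)(s)$ differs from $Q_{\opt}(s,\sigma(s))=\opt(s)+f(s,\sigma(s))$ by at most the sum of the gaps that are at most $x$.

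Next, let $a$ be the first action with $f(s,a)\le x$. Then $(s,a)$ is a record, and by (i) no earlier action is live. If $f(s,a)\le\eta$, then $a$ is live and $\sigma(s)=a$. Otherwise $f(s,\sigma(s))\le5\eta<5f(s,a)$. In both cases $f(s,\sigma(s))\le5f(s,a)$, and~\eqref{eq:resid} follows.

By (F2), \eqref{eq:eta}, and~\eqref{eq:resid}, the vector $u$ of the next round satisfies $\eta(u)\le10H^2\Psi(x)$. Let $x'$ be the value of $5\eta(w)$ at the end of that round. Since $\gamma^L\le\min\{1/H,1/2\}$, we have $\gamma^{8L}\le1/(64H^2)$. Therefore
\[
x'\le\gamma^{8L}\min\{x,\,50H^2\Psi(x)\}\le\min\{x/2,\,\Psi(x)\}.
\]
Apply Lemma~\ref{lem:count} with $1/2$ in place of $\gamma$, for which $H=2$ and $L=1$. It shows that at most $3(n-1+R)+1$ rounds end with $\eta(w)>0$. By~\eqref{eq:eta}, the returned vector is $\opt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The returned policies are optimal by (F1). By Lemmas~\ref{lem:ordinal} and~\ref{lem:order}, one application of $\Bell$ costs $O(n^2m)$ operations. Apart from maintaining the inverse, a round therefore costs $O(n^2mL)$. By Lemmas~\ref{lem:rankone} and~\ref{lem:rounds}, the total is $O(n^3m+Rn^2mL)$, which is $O(n^3m^2L)$.

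The numbers $f(s,a)$ do not depend on the order of the actions. In a uniformly random order, the $k$-th action of a state is a record with probability at most $1/k$. So $\mathbb E[R]\le n(1+\ln m)$, which gives the bound in expectation.

It remains to bound the bit-lengths for rational input. Let $M$ be twice the product of the denominators of all input numbers. By the proof of Lemma~\ref{lem:ordinal}, all entries of all distributions $p^\pi$, and hence of $P$, are multiples of $1/M$. By Cramer's rule, all the inverses and all the vectors $u$ have polynomial bit-length. Each $w$ arises from $0$ or from some $u$ by $O(nmL)$ applications of $\Bell$. Each application multiplies a common denominator by at most $M^2$ and increases the norm by at most $\norm c$. Hence all numbers have bit-length polynomial in the input length and in $L$. For constant $\gamma$, the algorithm is therefore strongly polynomial.
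\end{proof}

\end{document}
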